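\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal E}
\newcommand{\lqs}{\leqslant}
\newcommand{\gqs}{\geqslant}
\newcommand{\lc}{\leqslant_c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Ramanujan's approximation to the exponential function\\ and Gr\"unbaum's inequality for sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramanujan's approximation to $e^n$ records how unevenly a sum of $n$ independent exponential random variables is divided by its mean. We prove that, for every $n$, this is the extreme case among all log-concave distributions. The result is the sharp form of Gr\"unbaum's inequality for sums, with Ramanujan's $\theta_n$ giving the best constant. It follows from a general theorem on how sums inherit skewness. We also obtain sharp bounds for medians, lower tails and densities of sums, for averages of random points in a convex body, and for the persistence of random walks.
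\end{abstract}

\section{Introduction}
\subsection{Ramanujan's $\theta_n$ as a best constant}
For a positive integer $n$, Ramanujan defined $\theta_n$ by
\begin{equation}\label{ram}
 \sum_{j=0}^{n-1}\frac{n^j}{j!}+\frac{n^n}{n!}\,\theta_n=\frac{e^n}2
\end{equation}
and found that
\begin{equation}\label{ram2}
 \theta_n=\frac13+\frac4{135n}-\frac8{2835n^2}+O\left(\frac1{n^3}\right);
\end{equation}
see \cite[pp.~181--184]{Ber89}. His claim that $\theta_n$ lies between $1/3$ and $1/2$ was proved by Szeg\"o \cite{Sz28} and Watson \cite{Wa29}, and his finer bounds were proved in \cite{FGKP95}. O'Sullivan \cite{OS22} gave closed forms for all the coefficients in \eqref{ram2} and in a family of generalizations, and settled the conjecture ending that paper in \cite{OS23}.

There is a probabilistic reading of \eqref{ram}. For a random variable $X$, write $Z_n=Z_n(X)$ for the sum of $n$ independent copies of $X$. Let $\X$ have density $e^{-y}$ on $(0,\infty)$. Then $\Gamma_n:=Z_n(\X)$ has mean $n$, and its density and distribution function are
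\[
 g_n(y)=\frac{y^{n-1}e^{-y}}{(n-1)!},\qquad G_n(y)=1-e^{-y}\sum_{j=0}^{n-1}\frac{y^j}{j!}\qquad(y>0).
\]
So \eqref{ram} says that
\begin{equation}\label{ram3}
 \P(\Gamma_n\lqs n)=\frac12+\theta_n\frac{n^ne^{-n}}{n!}.
\end{equation}
This viewpoint has led to results for particular families, such as those of Jogdeo and Samuels \cite{JS68} on the binomial distribution and Choi \cite{Ch94} on the gamma and Poisson medians. We show that $\theta_n$ controls a much larger class. Call $X$ \emph{log-concave} if it has a density whose logarithm is concave.

\begin{theorem}\label{main}
For every log-concave $X$ and every $n\gqs1$,
\begin{equation}\label{gr}
 \left|\P(Z_n\lqs \E Z_n)-\frac12\right|\lqs\theta_n\frac{n^ne^{-n}}{n!}.
\end{equation}
Equality holds if and only if $X$ is distributed as $a\X+b$ with $a\neq0$.
\end{theorem}

In other words, each side of the mean has probability at least $e^{-n}\sum_{j<n}n^j/j!$. For $n=1$ this is $1/e$, and we have the log-concave form of Gr\"unbaum's inequality \cite{Gr60}, \cite[Lemma 5.4]{LV07}. That inequality has been extended in many directions, for example to sections \cite{MSZ18}, to entropy \cite{FGR26} and to other thresholds \cite{Pi26}. Such results apply to $Z_n$, which is log-concave, but their constants do not improve with $n$. The right side of \eqref{gr} is
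\[
 \frac1{\sqrt{2\pi n}}\left(\frac13+\frac1{540n}+O\left(\frac1{n^2}\right)\right).
\]
For fixed $X$ and $n\to\infty$, the leading constant $1/3$ can be read from the Edgeworth expansion, since the skewness of a log-concave variable is at most $2$ in absolute value. Theorem \ref{main} gives the exact bound at each $n$.

\subsection{Further inequalities}
Let $F_X$ and $Q_X=F_X^{-1}$ be the distribution and quantile functions of a log-concave $X$. Following van Zwet \cite{vZ64}, write $X\lc Y$ if $Q_Y\circ F_X$ is convex on the interior of the support of $X$. This is the classical way to say that $Y$ is more skewed to the right than $X$. We also use the ratio
\begin{equation}\label{om}
 \Omega_X(u):=\frac{\E(X-q)_+}{\E(q-X)_+}=1+\frac{\E X-q}{\E(q-X)_+},\qquad q=Q_X(u),\quad 0<u<1.
\end{equation}
See \cite{EK21} for related measures of skewness. The function $\Omega_X$ is strictly decreasing and takes the value $1$ at $u=\P(X\lqs\E X)$. The next result is our main tool.

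\begin{theorem}\label{comp}
Let $X$ and $Y$ be log-concave with $X\lc Y$.
\begin{enumerate}
\item For all $n\gqs1$ and $0<u<1$ we have $\Omega_{Z_n(X)}(u)\lqs\Omega_{Z_n(Y)}(u)$. In particular,
\begin{equation}\label{mean}
 \P\bigl(Z_n(X)\lqs n\E X\bigr)\lqs\P\bigl(Z_n(Y)\lqs n\E Y\bigr).
\end{equation}
\item There is an absolute constant $n_0$ such that $Z_n(X)\lc Z_n(Y)$ for all $n\gqs n_0$.
\end{enumerate}
\end{theorem}

The conclusion of (ii) can fail for $n=2$, as we show in section \ref{large}. We have not computed $n_0$. Nothing else in the paper, apart from Corollary \ref{upper}, depends on (ii).

Theorem \ref{comp} reaches beyond the centre of the distribution. The functions $S_n(w)$ and $T_n(w)$, whose asymptotics were developed by Buckholtz \cite{Bu63} and O'Sullivan \cite{OS22}, are given for $w>0$ by
\begin{equation}\label{st}
 G_n(nw)=e^{-nw}\frac{(nw)^n}{n!}S_n(w),\qquad 1-G_n(nw)=e^{-nw}\frac{(nw)^n}{n!}T_n(w).
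\end{equation}
They appear in the sharp tail bounds of Corollaries \ref{lower} and \ref{upper}. Section \ref{stein} bounds the density of $Z_n$ at its mean. The final section gives the best form of Theorem \ref{main} for convex bodies in each dimension, along with an application to random walks.

To prove Theorem \ref{comp} we move $X$ to $Y$ by the displacement interpolation of McCann \cite{Mc97}. The quantiles of the sum then move with a velocity that is a conditional expectation given the sum, of the kind studied by Efron \cite{Ef65}. We control it by counting sign changes, in the manner of Karlin and Novikoff \cite{KN63}. The two moment conditions needed for this hold because the summands are identically distributed. Some such hypothesis is necessary, since one dominant summand brings the constant back to $1/e$.

\section{Log-concave densities and van Zwet's order}

We use without comment that log-concave densities are bounded, unimodal and exponentially decaying, and that convolutions and marginals of log-concave densities are log-concave; see \cite{SW14}. If $X$ has the log-concave density $f$, let $J_X$ be the interior of its support. We take $f$ to be continuous on $J_X$ and zero elsewhere. Put
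\[
 I_X:=f\circ Q_X=1/Q_X'\qquad\text{on }(0,1).
\]
The following facts are well known; see \cite{Bo96,vZ64}.

\begin{lemma}\label{iso}
The function $I_X$ is concave. Conversely, if $I$ is positive and concave on $(0,1)$, then any primitive of $1/I$ is the quantile function of a log-concave variable. For log-concave $X$ and $Y$ we have $X\lc Y$ if and only if $I_X/I_Y$ is nondecreasing. In particular $X\lc\X$ for every log-concave $X$.
\end{lemma}
\begin{proof}
From $f=I_X\circ F_X$ and $F_X'=f$ we get $(\log f)'=I_X'\circ F_X$ for the right derivatives. This gives the first two statements. The third holds because the derivative of $Q_Y\circ F_X$ at $Q_X(u)$ is $I_X(u)/I_Y(u)$. Finally $I_\X(u)=1-u$, and $I(u)/(1-u)$ is nondecreasing for every positive concave $I$.
\end{proof}

The next lemma is a standard case of the criteria in \cite{KN63}.

\begin{lemma}\label{sign}
Let $X$ have the log-concave density $f$, and let $\beta$ be a bounded measurable function on $J=J_X$ with
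\begin{equation}\label{mom}
 \int_J\beta(y)f(y)\,dy=\int_Jy\,\beta(y)f(y)\,dy=0.
\end{equation}
Suppose that $N:=\{y\in J:\beta(y)<0\}$ is an interval, possibly empty. Then $\int_Jv\beta f\gqs0$ for every convex $v$ on $J$ with $vf$ integrable. The inequality is strict if $v$ is not affine and $\beta\neq0$ almost everywhere.
\end{lemma}
\begin{proof}
If $N$ has measure zero then $\beta=0$ almost everywhere. Otherwise let $y_1<y_2$ be the endpoints of $N$. If neither lies in $J$ then $\int\beta f<0$. If only $y_i$ lies in $J$ then $(y-y_i)\beta(y)$ has constant sign and does not vanish almost everywhere. Both cases contradict \eqref{mom}, so $y_1,y_2\in J$. Let $L$ be the affine function agreeing with $v$ at these points. Then $(v-L)\beta\gqs0$ on $J$, and $\int v\beta f=\int(v-L)\beta f$ by \eqref{mom}. Both claims follow.
\end{proof}

\section{Initial results for sums}\label{init}

Fix $n\gqs2$ and a log-concave density $f$, and write
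\[
 k:=f^{*(n-1)},\qquad h:=f*k,
\]
so that $h$ is the density of $Z_n=X_1+\dots+X_n$. For $v$ with $vf$ integrable, define
\begin{equation}\label{V}
 V(x):=\frac n{h(x)}\int v(y)f(y)k(x-y)\,dy\qquad(x\in J_{Z_n}).
\end{equation}
Then $V(Z_n)=\E\bigl[v(X_1)+\dots+v(X_n)\mid Z_n\bigr]$. As $V$ is continuous, it follows that
\begin{equation}\label{aff}
 v(y)=1\ \text{ gives }\ V(x)=n,\qquad v(y)=y\ \text{ gives }\ V(x)=x.
\end{equation}

Now let $X\lc Y$ be log-concave, and for $0\lqs t\lqs1$ put
\[
 Q_t:=(1-t)Q_X+tQ_Y.
\]
Let $F_t$, $f_t$, $I_t$ and $J_t$ belong to the distribution with quantile function $Q_t$. Define $v_t:=(Q_Y-Q_X)\circ F_t$ on $J_t$.

\begin{lemma}\label{path}
Each $f_t$ is log-concave and each $v_t$ is convex. If some $v_t$ is affine, then $Y$ is distributed as $aX+b$ with $a>0$.
\end{lemma}
\begin{proof}
We have $I_t=\bigl((1-t)/I_X+t/I_Y\bigr)^{-1}$. A weighted harmonic mean of two positive numbers is a concave function of the pair and is nondecreasing in each. Hence $I_t$ is concave and Lemma \ref{iso} applies. With $r:=Q_Y'/Q_X'=I_X/I_Y$,
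\[
 v_t'(Q_t(u))=\frac{r(u)-1}{1-t+t\,r(u)}.
\]
The right side is a strictly increasing function of $r(u)$, and $r$ is nondecreasing. So $v_t$ is convex, and it is affine only if $r$ is constant.
\end{proof}

Take independent variables $U_1,\dots,U_n$, uniform on $(0,1)$, and set
\[
 Z^t:=\sum_{i=1}^nQ_t(U_i)=Z^0+tW,\qquad W:=\sum_{i=1}^n\bigl(Q_Y(U_i)-Q_X(U_i)\bigr).
\]
Thus $Z^0$ and $Z^1$ are distributed as $Z_n(X)$ and $Z_n(Y)$. Let $k_t$, $h_t$ and $V_t$ be formed from $f_t$ and $v_t$ as above. Since $W=\sum_iv_t(Q_t(U_i))$,
\begin{equation}\label{cond}
 \E[W\mid Z^t]=V_t(Z^t).
\end{equation}

\begin{prop}\label{vel}
Fix $0<u<1$ and let $q_t:=Q_{Z^t}(u)$. Then $q_t$ is continuously differentiable for $0\lqs t\lqs1$, and
\begin{align}
 \frac d{dt}q_t&=V_t(q_t),\label{d1}\\
 \frac d{dt}\E(Z^t-q_t)_+&=\E\bigl[V_t(Z^t)-V_t(q_t);\,Z^t>q_t\bigr],\label{d2}\\
 \frac d{dt}\E(q_t-Z^t)_+&=\E\bigl[V_t(q_t)-V_t(Z^t);\,Z^t<q_t\bigr].\label{d3}
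\end{align}
\end{prop}
\begin{proof}
Put $j_t:=n\,(v_tf_t)*k_t$, which equals $V_th_t$ on the interior of the support of $Z^t$ and vanishes elsewhere. We first check that $h_t(x)$ and $j_t(x)$ are jointly continuous on $[0,1]\times\R$.

Let $t\to s$. Each $y\in J_s$ lies in $J_t$ for $t$ near $s$, and $F_t(y)\to F_s(y)$. Hence $f_t=I_t\circ F_t$ and $v_tf_t$ converge pointwise on $J_s$ to $f_s$ and $v_sf_s$. Their $L^1$ norms, which are $1$ and $\int_0^1|Q_Y-Q_X|$, do not depend on $t$. By Scheff\'e's lemma they converge in $L^1(\R)$, and then so does $k_t$. Also $f_t$ and $k_t$ are bounded by $C:=\max(\sup I_X,\sup I_Y)$. If $a_t\to a_s$ in $L^1$, then
\[
 \|a_t*k_t-a_s*k_s\|_\infty\lqs C\|a_t-a_s\|_1+\|a_s*(k_t-k_s)\|_\infty.
\]
The last term tends to $0$, as we see by approximating $a_s$ in $L^1$ with bounded functions. Each $a_s*k_s$ is continuous, so joint continuity follows.

Let $H_t$ be the distribution function of $Z^t$. Suppose that $\varphi'$ is continuous with compact support. By \eqref{cond},
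\[
 -\int\varphi'(x)\bigl(H_t(x)-H_0(x)\bigr)\,dx=\E\varphi(Z^t)-\E\varphi(Z^0)=\int_0^t\int\varphi'(x)j_s(x)\,dx\,ds.
\]
Therefore $H_t(x)=H_0(x)-\int_0^tj_s(x)\,ds$. So $H_t(x)$ is continuously differentiable in $(t,x)$, with partial derivatives $-j_t(x)$ and $h_t(x)$. The implicit function theorem applied to $H_t(q_t)=u$ gives \eqref{d1}.

The function $Z^t-q_t$ is Lipschitz in $t$ with an integrable constant, and $\P(Z^t=q_t)=0$. We may therefore differentiate under the expectations in \eqref{d2} and \eqref{d3}, and \eqref{cond} completes the proof.
\end{proof}

\section{The comparison for every $n$}

We now find the sign of the logarithmic derivative of $\Omega_{Z^t}(u)$. Keep the notation $f$, $k$, $h$, $V$ of section \ref{init}.

\begin{prop}\label{key}
Let $X$ be log-concave with density $f$, let $n\gqs2$, and let $v$ be convex on $J_X$ with $vf$ integrable. Then for all $x\in J_{Z_n}$,
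\begin{equation}\label{keq}
 \frac{\E[V(Z_n)-V(x);\,Z_n>x]}{\E(Z_n-x)_+}\gqs\frac{\E[V(x)-V(Z_n);\,Z_n<x]}{\E(x-Z_n)_+}.
\end{equation}
The inequality is strict if $J_X$ is unbounded above and $v$ is not affine.
\end{prop}
\begin{proof}
Put $A:=\E(Z_n-x)_+$, $B:=\E(x-Z_n)_+$ and $u:=\P(Z_n\lqs x)$. Let $K$ be the distribution function of $Z_{n-1}$. By \eqref{V},
\[
 \E[V(Z_n);\,Z_n<x]=n\int v(y)f(y)K(x-y)\,dy,
\]
and the same holds for the event $Z_n>x$ with $1-K$ in place of $K$. So the left side of \eqref{keq} minus the right side equals $n\int v\beta f$, where
\begin{equation}\label{beta}
 \beta(y):=\frac{1-K(x-y)}A+\frac{K(x-y)}B-\gamma\,k(x-y),\qquad\gamma:=\frac1{h(x)}\left(\frac{1-u}A+\frac uB\right)>0.
\end{equation}
By \eqref{aff}, both sides of \eqref{keq} are $0$ when $v=1$, and both are $1$ when $v(y)=y$. Hence $\beta$ satisfies \eqref{mom}.

Let $I:=I_{Z_{n-1}}$, extended by $I(0)=I(1)=0$. This function is concave on $[0,1]$ by Lemma \ref{iso}, and $k=I\circ K$. Thus $\beta(y)=\Psi(K(x-y))$ for the convex function
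\[
 \Psi(p):=\frac{1-p}A+\frac pB-\gamma I(p)\qquad(0\lqs p\lqs1).
\]
The set where $\Psi<0$ is an interval and $K$ is monotone, so the set where $\beta<0$ is an interval. Lemma \ref{sign} now gives \eqref{keq}.

Suppose that $J_X$ is unbounded above. Since $\beta(y)\to1/A>0$ as $y\to\infty$ and $\int\beta f=0$, the function $\Psi$ is negative somewhere. It therefore has at most two zeros, and these lie in $(0,1)$. As $K$ takes each value in $(0,1)$ exactly once, $\beta$ has at most two zeros. The last part of Lemma \ref{sign} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp} (i)]
First let $n=1$. We may write $Y=\psi(X)$ with $\psi=Q_Y\circ F_X$ increasing and convex. For $q=Q_X(u)$ we have $\psi(X)-\psi(q)\gqs\psi'(q)(X-q)$. Therefore
\[
 \E(Y-\psi(q))_+\gqs\psi'(q)\,\E(X-q)_+,\qquad\E(\psi(q)-Y)_+\lqs\psi'(q)\,\E(q-X)_+.
\]
This gives $\Omega_X(u)\lqs\Omega_Y(u)$, with equality only if $\psi$ is affine.

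Now let $n\gqs2$. By \eqref{d2} and \eqref{d3}, the derivative of $\log\Omega_{Z^t}(u)$ with respect to $t$ is the left side of \eqref{keq} minus the right side, for $f=f_t$, $v=v_t$ and $x=q_t$. It is nonnegative by Lemma \ref{path} and Proposition \ref{key}. Hence $\Omega_{Z^0}(u)\lqs\Omega_{Z^1}(u)$.

To get \eqref{mean}, take $u$ to be its right side. Then $\Omega_{Z_n(X)}(u)\lqs\Omega_{Z_n(Y)}(u)=1$, which means that $Q_{Z_n(X)}(u)\gqs n\E X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{iso} we may take $Y=\X$ in \eqref{mean}. With \eqref{ram3} this gives
\[
 \P(Z_n\lqs\E Z_n)\lqs\frac12+\theta_n\frac{n^ne^{-n}}{n!}.
\]
Equality holds when $X$ is distributed as $a\X+b$ with $a>0$. For any other $X$, the function $\psi$ above is not affine, and neither is any $v_t$. Also $J_t$ is unbounded above for $t>0$. So $\Omega_{Z_n}(u)<\Omega_{\Gamma_n}(u)$ for all $u$, using the strict case of Proposition \ref{key} when $n\gqs2$, and the bound is strict. Applying all of this to $-X$ gives the lower bound and its cases of equality.
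\end{proof}

Comparing $-X$ with $X$ in \eqref{mean} also shows that if $X$ is log-concave and $-X\lc X$, then the median of $Z_n(X)$ is at most its mean for every $n$.

\section{Medians and lower tails}

Let $m_n$ be the median of $\Gamma_n$. Choi \cite{Ch94} showed that $1-\log2\lqs n-m_n<1/3$, and that $n-m_n\to1/3$.

\begin{cor}\label{median}
Let $X$ be log-concave and let $m$ be the median of $Z_n$. Then
\[
 |\E Z_n-m|\lqs\frac{n-m_n}{2m_ng_n(m_n)}\,\E|Z_n-m|,
\]
with equality for $X=\X$.
\end{cor}
\begin{proof}
The Groeneveld--Meeden coefficient $(\E Z_n-m)/\E|Z_n-m|$ of \cite{GM84} equals $(\Omega-1)/(\Omega+1)$ for $\Omega=\Omega_{Z_n}(1/2)$. Apply Theorem \ref{comp} (i) to $X$ and to $-X$, with $Y=\X$. The identity $\int_y^\infty(s-n)g_n(s)\,ds=yg_n(y)$ gives $\E|\Gamma_n-m_n|=2m_ng_n(m_n)$.
\end{proof}

For a nonnegative $X$ with mean $1$ and increasing failure rate, Barlow and Proschan \cite[Ch.~3]{BP65} give the bound $\P(Z_n\lqs x)\lqs G_n(x)$ when $x<1$. For log-concave $X$ it holds up to the mean of the sum.

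\begin{cor}\label{lower}
Let $X\gqs0$ be log-concave with mean $1$. Then for $n\gqs1$ and $0<w\lqs1$,
\begin{equation}\label{low}
 \P(Z_n\lqs nw)\lqs e^{-nw}\frac{(nw)^n}{n!}S_n(w),
\end{equation}
with equality for $X=\X$. In particular, the median of $Z_n$ is at least $m_n>n-1/3$.
\end{cor}
\begin{proof}
By Lemma \ref{iso} we may write $X=\psi(\X)$ with $\psi$ positive, increasing and concave. Then $\psi(y)/y$ is nonincreasing, so $\psi(y)-y$ changes sign at most once, from $+$ to $-$. As the means agree, the one-crossing criterion of \cite{KN63} gives $\E\varphi(X)\lqs\E\varphi(\X)$ for convex $\varphi$. Replacing the summands one at a time shows that $\E(x-Z_n)_+\lqs\E(x-\Gamma_n)_+$ for all $x$.

Let $x=nw$ and suppose that $u:=\P(Z_n\lqs x)>G_n(x)$. Then $u<1$ and $y:=G_n^{-1}(u)>x$. Since $n-x\gqs0$, \eqref{om} gives
\[
 \Omega_{Z_n}(u)=1+\frac{n-x}{\E(x-Z_n)_+}\gqs1+\frac{n-x}{\E(y-\Gamma_n)_+}>1+\frac{n-y}{\E(y-\Gamma_n)_+}=\Omega_{\Gamma_n}(u).
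\]
This contradicts Theorem \ref{comp} (i). Hence $\P(Z_n\lqs nw)\lqs G_n(nw)$, which is \eqref{low}.
\end{proof}

The range of $w$ cannot be enlarged, as nearly constant $X$ show. For fixed $0<w<1$, the expansion of $S_n(w)$ in \cite{Bu63,OS22} now gives the largest possible value of $\P(Z_n\lqs nw)$ to all orders. It begins
\[
 \frac{(we^{1-w})^n}{\sqrt{2\pi n}}\left(\frac1{1-w}+O\left(\frac1n\right)\right).
\]
This may be compared with the Chernoff bound $(we^{1-w})^n$, which is known to hold for this class; see \cite{RD24}.

\section{The case of large $n$}\label{large}

Proposition \ref{key} says that $V$ is convex in an averaged sense. We show next that it is convex in the usual sense once $n$ exceeds an absolute constant. The condition \eqref{tp} below is a local form of total positivity of order three \cite{Ka68}, a property that Yu \cite{Yu16} has used to compare gamma convolutions.

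\begin{lemma}\label{smooth}
There is an absolute constant $m_0$ with the following property. If $f$ is a log-concave density and $m\gqs m_0$, then $k=f^{*m}$ has four bounded continuous derivatives on $\R$, and wherever $k>0$ the function $\ell=\log k$ satisfies
\begin{equation}\label{tp}
 \ell''<0,\qquad2+\frac{\ell^{(4)}}{(\ell'')^2}-\frac{(\ell''')^2}{(\ell'')^3}>0.
\end{equation}
\end{lemma}
\begin{proof}
First assume that $f$ has mean $0$ and variance $1$, and let $\chi$ be its characteristic function. Then $f\lqs1$, and the third absolute moment of $f$ has an absolute bound \cite[Sect.~5]{LV07}. The total variation of $f$ is at most $2$, so $|\chi(\xi)|\lqs2/|\xi|$.

We also have $1-|\chi(\xi)|^2=\E(1-\cos\xi D)$, where $D$ is the difference of two independent copies. The density of $D$ is at most $1$, and $\P(|D|\lqs2)\gqs1/2$ by Chebyshev's inequality. For a small absolute $\eta>0$, the set of $y\in[-2,2]$ with $1-\cos\xi y<\eta\min(\xi^2,1)$ has measure at most $1/4$. Hence $1-|\chi(\xi)|^2\gqs\frac\eta4\min(\xi^2,1)$. Together, our two bounds give $|\chi(\xi)|^2\lqs(1+c\,\xi^2)^{-1}$ with an absolute $c>0$. Therefore
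\[
 \left|\chi(\xi/\sqrt m)\right|^m\lqs(1+c\,\xi^2/6)^{-3}\qquad(m\gqs6).
\]
By Fourier inversion, the density $p_m$ of the standardized sum of $m$ copies has four bounded continuous derivatives. The bound on the third moment shows that $\chi(\xi/\sqrt m)^m\to e^{-\xi^2/2}$ for each $\xi$, uniformly in $f$. By dominated convergence, $p_m$ and its first four derivatives converge at $0$ to those of the standard normal density, uniformly in $f$. So the second, third and fourth derivatives of $\log p_m$ at $0$ tend uniformly to $-1$, $0$ and $0$.

The conditions \eqref{tp} are invariant under affine changes of variable. Hence, for $m\gqs m_0$ and every log-concave $f$, they hold at the mean of $k$.

Now let $z$ be any point with $k(z)>0$, so that $z/m$ is interior to the support of $f$. The integral $\int e^{\lambda(y-z/m)}f(y)\,dy$ is finite for $\lambda$ in an open interval, because integrable log-concave functions decay exponentially. It tends to infinity at both ends of this interval. At a finite end this follows from Fatou's lemma, and at an infinite end it holds because $f$ has mass on both sides of $z/m$. So the integral has a minimum at some $\lambda$. For this $\lambda$, the log-concave density proportional to $e^{\lambda y}f(y)$ has mean $z/m$. Its $m$th convolution power has mean $z$ and is proportional to $e^{\lambda y}k(y)$. Adding an affine function to $\ell$ does not affect \eqref{tp}, so \eqref{tp} holds at $z$.
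\end{proof}

\begin{prop}\label{cvx}
If $n>m_0$ and $v$ is convex, then the function $V$ in \eqref{V} is convex on $J_{Z_n}$.
\end{prop}
\begin{proof}
Fix $x\in J_{Z_n}$. Lemma \ref{smooth}, with $m=n-1$, lets us differentiate \eqref{V} twice. We obtain $V''(x)=n\int v\beta f$ for
\[
 \beta(y):=\frac{\partial^2}{\partial x^2}\frac{k(x-y)}{h(x)}=\frac{(k''+ak'+bk)(x-y)}{h(x)},
\]
where $a$ and $b$ do not depend on $y$. By \eqref{aff}, $\beta$ satisfies \eqref{mom}.

Where $k=0$ we also have $k'=k''=0$. Where $k>0$,
\[
 \frac{k''+ak'+bk}k=\ell''+(\ell')^2+a\ell'+b.
\]
Since $\ell''<0$, we may regard the right side as a function of the monotone variable $\ell'$. Its second derivative in this variable is the positive quantity in \eqref{tp}. So the set where $\beta<0$ is an interval, and Lemma \ref{sign} gives $V''(x)\gqs0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp} (ii)]
Take $n_0:=m_0+1$. Let $0<u_1<u_2<u_3<1$ and put $x_i:=Q_{Z^t}(u_i)$. By \eqref{d1}, Lemma \ref{path} and Proposition \ref{cvx},
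\[
 \frac d{dt}\log\frac{x_3-x_2}{x_2-x_1}=\frac{V_t(x_3)-V_t(x_2)}{x_3-x_2}-\frac{V_t(x_2)-V_t(x_1)}{x_2-x_1}\gqs0.
\]
So the ratio $(x_3-x_2)/(x_2-x_1)$ is at least as large at $t=1$ as at $t=0$. This says that $Q_{Z^1}\circ F_{Z^0}$ is convex.
\end{proof}

To see that (ii) fails for $n=2$, let $X$ be uniform on $(0,1)$ and let $Y$ have density proportional to $e^{-y}$ on $(0,1)$. Then $I_X=1$ and $I_Y$ is decreasing, so $X\lc Y$. The densities of $Z_2(X)$ and $Z_2(Y)$ are proportional to $\min(x,2-x)$ and $e^{-x}\min(x,2-x)$. Hence $I_{Z_2(X)}$ is decreasing on $(1/2,1)$, while $I_{Z_2(Y)}$ is increasing on $(0,u_1)$ for $u_1:=\P(Z_2(Y)\lqs1)>1/2$. Their quotient decreases on $(1/2,u_1)$, and Lemma \ref{iso} shows that $Z_2(X)\lc Z_2(Y)$ is false.

Taking $Y=\X$ in (ii), and using that a convex function lies above its tangents, gives the following.

\begin{cor}\label{upper}
Let $X$ be log-concave and $n\gqs n_0$. Let $H$ and $h$ be the distribution function and density of $Z_n$. Then $G_n^{-1}\circ H$ is convex on $J_{Z_n}$. For $x_0,x\in J_{Z_n}$, define $y_0$ and $w$ by
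\[
 G_n(y_0)=H(x_0),\qquad nw=y_0+(x-x_0)\frac{h(x_0)}{g_n(y_0)}.
\]
If $w>0$ then
\[
 \P(Z_n>x)\lqs e^{-nw}\frac{(nw)^n}{n!}T_n(w),
\]
with equality for $X=\X$.
\end{cor}

\section{Another extremal property of $\Gamma_n$}\label{stein}

Fradelizi \cite{Fr97} proved that a log-concave density at its mean is at least $1/e$ times its maximum. This is the functional form of an inequality of Makai and Martini \cite{MM96} for sections of convex bodies. Its sharp version for sums is as follows.

\begin{theorem}\label{dens}
Let $X$ be log-concave, $n\gqs2$, and let $h$ be the density of $Z_n$. Then
\begin{equation}\label{den}
 h(\E Z_n)\gqs\frac1e\left(1+\frac1{n-1}\right)^{n-1}\max h,
\end{equation}
with equality for $X=\X$.
\end{theorem}

The constant in \eqref{den} is $g_n(n)/g_n(n-1)$. For the proof we may assume that $\E X=0$. We may also assume that $f$ is smooth and positive on $\R$. Indeed, we can add a small independent normal variable to $X$ and let its variance tend to $0$, since $h$ is bounded and continuous. Put
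\[
 M(y):=\int_y^\infty sf(s)\,ds,\qquad M_n(x):=\int_x^\infty sh(s)\,ds.
\]
Both functions are positive. The quotient $M_n/h$ is the Stein kernel of $Z_n$; see \cite{St86}. For $c>0$, the Stein kernel of $c(\Gamma_n-n)$ is the affine function $c(x+nc)$.

\begin{prop}\label{cross}
Under these assumptions, let $c>0$ and suppose that $M_n(x)=c(x+nc)h(x)$ at some point $x$. Then $M_n(s)\lqs c(s+nc)h(s)$ for all $s\gqs x$.
\end{prop}
\begin{proof}
Let $R(y):=M(y)-c(y+c)f(y)$. Then $R(\pm\infty)=0$ and
\[
 R'(y)=-(y+c)\bigl(1+c\,(\log f)'(y)\bigr)f(y).
\]
The factor $y+c$ is increasing and the next factor is nonincreasing. So $R$ is nondecreasing, then nonincreasing, then nondecreasing, where the last stage may be absent. It is positive for $y\lqs-c$. Consequently there is $y_0\in(-\infty,\infty]$ with $R\gqs0$ to the left of $y_0$ and $R\lqs0$ to the right.

By symmetry among the summands, $M_n(s)=n\,\E[X_1;\,Z_n>s]=n(M*k)(s)$. Together with \eqref{aff} this gives
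\[
 M_n(s)-c(s+nc)h(s)=n\,(R*k)(s).
\]
Our hypothesis is that $(R*k)(x)=0$, and so $y_0$ is finite. For $s\gqs x$ the ratio $\rho(y):=k(s-y)/k(x-y)$ is nondecreasing in $y$, because $k$ is log-concave. Therefore
\[
 (R*k)(s)=\int R(y)\bigl(\rho(y)-\rho(y_0)\bigr)k(x-y)\,dy\lqs0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
Fix $x<0$. By the intermediate value theorem there is $c>0$ with $M_n(x)=c(x+nc)h(x)$, and then $x>-nc$. Let $\tilde h$ be the density of $c(\Gamma_n-n)$ and put $\tilde M(s):=c(s+nc)\tilde h(s)$, so that $\tilde M'(s)=-s\tilde h(s)$ for $s>-nc$. For $x\lqs s\lqs0$, Proposition \ref{cross} gives
\[
 \frac{M_n'(s)}{M_n(s)}=\frac{-s\,h(s)}{M_n(s)}\gqs\frac{-s}{c(s+nc)}=\frac{\tilde M'(s)}{\tilde M(s)}.
\]
So $M_n/\tilde M$ is nondecreasing on $[x,0]$. Using the proposition once more at $s=0$,
\[
 \frac{h(0)}{\tilde h(0)}\gqs\frac{M_n(0)}{\tilde M(0)}\gqs\frac{M_n(x)}{\tilde M(x)}=\frac{h(x)}{\tilde h(x)}.
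\]
Hence $h(0)/h(x)\gqs\tilde h(0)/\max\tilde h=g_n(n)/g_n(n-1)$. The case $x>0$ follows on replacing $X$ by $-X$.
\end{proof}

\section{Convex bodies and random walks}

Gr\"unbaum's original theorem states that a half-space through the centroid of a convex body in $\R^d$ contains at least the fraction $(d/(d+1))^d$ of its volume. This is the case $n=1$ of the next result. Let $B_d$ have density $d(1-y)^{d-1}$ on $(0,1)$.

\begin{theorem}\label{body}
Let $\xi_1,\dots,\xi_n$ be independent uniform points in a convex body $\mathcal K\subset\R^d$. If $\mathcal H$ is a half-space whose boundary passes through the centroid of $\mathcal K$, then
\begin{equation}\label{bod}
 \P\left(\frac{\xi_1+\dots+\xi_n}n\in\mathcal H\right)\gqs\P\left(Z_n(B_d)\gqs\frac n{d+1}\right).
\end{equation}
Equality holds if $\mathcal K$ is a cone, $\mathcal H$ contains its apex, and the boundary of $\mathcal H$ is parallel to its base.
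\end{theorem}
\begin{proof}
Put the centroid at the origin and write $\mathcal H=\{\xi:\langle\xi,\nu\rangle\gqs0\}$. The variable $X:=\langle\xi_1,\nu\rangle$ is log-concave with mean $0$. By the Brunn--Minkowski inequality, $(1-F_X)^{1/d}$ is concave on $J_X$. Since $Q_{B_d}(u)=1-(1-u)^{1/d}$, this says that $X\lc B_d$. Now use \eqref{mean} with $\E B_d=1/(d+1)$. For the cone, $X$ is distributed as an increasing affine function of $B_d$.
\end{proof}

For example, the midpoint of two random points in a planar convex body lies in a given half-plane through the centroid with probability at least $115/243$. Triangles attain this value.

Lastly, regard $Z_1,Z_2,\dots$ as the successive positions of one random walk, with steps of mean $0$ and variance $\sigma^2$. Put
\[
 \pi_n:=\P(Z_1>0,\dots,Z_n>0),
\]
and let $L$ be the first positive value taken by the walk. The formulas of Sparre Andersen and Spitzer \cite[XII.7, XVIII.5]{Fe71} state that
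\begin{align}
 1+\sum_{n\gqs1}\pi_nz^n&=\exp\sum_{n\gqs1}\frac{z^n}n\,\P(Z_n>0)\qquad(|z|<1),\label{sa}\\
 \E L&=\frac\sigma{\sqrt2}\exp\sum_{n\gqs1}\frac1n\left(\frac12-\P(Z_n>0)\right).\label{sp}
\end{align}

\begin{cor}\label{walk}
If the steps are log-concave with mean $0$, then for all $n\gqs1$,
\[
 \frac{n^ne^{-n}}{n!}\lqs\pi_n\lqs1-\sum_{j=1}^n\frac{j^{j-1}e^{-j}}{j!},\qquad\text{and}\qquad\frac\sigma2\lqs\E L\lqs\sigma.
\]
Each of these four bounds is attained by one of the step distributions $\pm(\X-1)$.
\end{cor}
\begin{proof}
Put $p_n:=e^{-n}\sum_{j<n}n^j/j!$. Theorem \ref{main} gives $p_n\lqs\P(Z_n>0)\lqs1-p_n$. The lower bound is attained for every $n$ by the steps $\X-1$, and the upper bound by $1-\X$. The coefficients on the left of \eqref{sa} are increasing functions of the numbers $\P(Z_n>0)$, and \eqref{sp} is decreasing in them. So it is enough to evaluate the two extreme cases.

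Let $\omega(z):=\sum_{j\gqs1}j^{j-1}e^{-j}z^j/j!$, which solves $\omega=ze^{\omega-1}$. Lagrange inversion gives
\[
 \sum_{n\gqs1}\frac{p_n}nz^n=\log\frac1{1-\omega(z)},\qquad\frac1{1-\omega(z)}=1+\sum_{n\gqs1}\frac{n^ne^{-n}}{n!}z^n.
\]
Thus \eqref{sa} equals $1/(1-\omega(z))$ in the first case and $(1-\omega(z))/(1-z)$ in the second. This proves the bounds for $\pi_n$.

For the steps $\X-1$ we have $\sigma=1$, and $L$ is distributed as $\X$ by lack of memory. So the exponential factor in \eqref{sp} is $\sqrt2$. For the steps $1-\X$ it is the reciprocal of this.
\end{proof}

One question remains open. The example in section \ref{large} shows that Theorem \ref{comp} (ii) needs a restriction on $n$ for general $Y$. We expect that none is needed for $Y=\X$.

\begin{conj}
For every log-concave $X$ and every $n\gqs1$ we have $Z_n(X)\lc\Gamma_n$.
\end{conj}

This is true for $n=1$ by Lemma \ref{iso} and for $n\gqs n_0$ by Corollary \ref{upper}. For the finitely many remaining $n$ we have proved only the weaker comparison in Theorem \ref{comp} (i).

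\end{document}
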